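\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{mainresult}{Main Result (informal)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
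\newcommand{\one}{\mathbf 1}
\newcommand{\row}{\mathrm{row}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Uniform-in-temperature locality of gapped quantum systems\\ beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thermal states of a gapped quantum system without long-range or topological order are expected to remain local as the temperature tends to zero. For spin systems, existing proofs perturb a commuting Hamiltonian. We derive this locality from a zero-temperature hypothesis with no small parameter: low-energy states look alike in the bulk, whatever the boundary condition. In any dimension, the hypothesis implies uniqueness of the KMS state, exponential decay of correlations and exponential local indistinguishability at all low temperatures, with temperature-independent constants. It is stable under arbitrary weak finite-range perturbations. We verify it for invertible gapped ground states that satisfy a Peierls condition, and for \emph{every} translation-invariant chain with a unique gapped ground state. In particular, the correlation length of such a chain is bounded over all temperatures. The proof realizes the thermofield double as the dark state of a rapidly mixing cooling dynamics.
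\end{abstract}

\section{Introduction}

Let $H$ be a finite-range Hamiltonian of a quantum spin system on $\Z^D$, and let $\rho^\beta\propto\e^{-\beta H}$ be its Gibbs state. Three estimates are commonly used to say that $\rho^\beta$ is determined locally. \emph{Decay of correlations} (DoC) is the bound
\[
\abs{\rho^\beta(AB)-\rho^\beta(A)\rho^\beta(B)}\lesssim\norm A\norm B\,\e^{-d(X,Y)/\xi}
\]
for observables supported in $X$ and $Y$. \emph{Local indistinguishability} (LI) says that $\rho^\beta(A)$ can be computed, up to an exponentially small error, from the part of $H$ near $X$ \cite{KGK}. The principle that \emph{local perturbations perturb locally} (LPPL) says that $\rho^\beta(A)$ hardly reacts to a distant change of $H$. At a fixed temperature these properties are closely related \cite{BK,CMTW}, but the constants in the general theory diverge as $\beta\to\infty$.

Adhikari, Henheik, Lemm and Wessel \cite{AHLW} asked for conditions under which the constants do not depend on $\beta$. They proved uniform DoC and LI for weak, relatively bounded perturbations of on-site Hamiltonians, whose ground states are product states. The physical reason to expect uniformity does not involve weak coupling, however. Above a spectral gap, thermal excitations should form a gas of density $\e^{-c\beta}$, too dilute to carry correlations over long distances. This suggests the following form of the question.

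\begin{problem}
Deduce uniform locality of low-temperature Gibbs states from properties of $H$ at zero temperature, without a small parameter or a solvable reference model.
\end{problem}

A gap suffices for DoC in the ground state \cite{HK,NS}, but it does not suffice here; see \cite{AHLW} and Example~\ref{ex:toric}. We show that a gap which is insensitive to boundary conditions does.

\subsection{Summary of main results}

We call $H$ \emph{rigid} if there are constants $\lambda>0$ and $K\ge1$ with the following property. Impose any boundary condition outside a large box of radius $KL$, and take any state within energy $\lambda$ of the bottom of the spectrum. Then all states obtained in this way are close to each other on the concentric box of radius $L$. Only a fixed trace distance is required, with no rate of decay.

\begin{mainresult}
A rigid Hamiltonian has a unique KMS state for each $\beta\ge\beta_0$. In this range DoC, LI and LPPL hold with exponential decay and constants independent of $\beta$, for arbitrary boundary conditions and local perturbations of arbitrary size. The following Hamiltonians are rigid:
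\begin{itemize}
\item[(a)] translation-invariant chains with a unique gapped ground state;
\item[(b)] in any dimension, Hamiltonians with an invertible gapped ground state that satisfies a Peierls condition;
\item[(c)] all sufficiently weak finite-range perturbations of a rigid Hamiltonian.
\end{itemize}
In case \textup{(a)}, DoC and LI are uniform over all $\beta\in(0,\infty)$.
\end{mainresult}

Invertible states include product states and all states in symmetry-protected phases. The Peierls condition excludes phase boundaries: it asks that weak perturbations whose terms annihilate the ground state do not push another state below it. Frustration-freeness is never assumed.

\subsection{Discussion}

Earlier results on spin systems at low temperature are of two kinds.
\begin{itemize}
\item \emph{Expansions around commuting Hamiltonians.} These include quantum Pirogov--Sinai theory \cite{BKU,DFF}, the expansion of \cite{Yar} as developed in \cite{AHLW,HLW}, and the recent treatment of perturbed stabilizer codes by Yin, Li, Khemani and Rakovszky \cite{YLKR}. Some of them reach ordered phases, which we do not treat. All of them need a reference model whose excitations are explicit.
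\item \emph{One dimension.} Correlations decay exponentially at every fixed temperature \cite{Araki,BCP,BC}. The general bound on the decay length is $\e^{O(\beta)}$ \cite{KK}, and the Ising chain shows that this is optimal. Locality of temperature in gapped chains was studied by tensor network methods in \cite{HRH}. We know of no earlier proof that the correlation length stays bounded as $\beta\to\infty$, even for the AKLT chain.
\end{itemize}
Rigidity resembles the local topological order condition in the stability theory of frustration-free gaps \cite{BHM,MZw}. Since rigid Hamiltonians are gapped, part (c) is a gap stability theorem that does not need frustration-freeness. Unlike local topological order, rigidity excludes anyons, and for LI with arbitrary boundary conditions this is unavoidable.

\begin{example}\label{ex:toric}
Consider the toric code, $h_x=-\frac12(A_x+B_x)$, with star and plaquette operators $A_x,B_x$. Keep the $n$ terms that meet a box $\Gamma$. The product $W$ of their star operators acts trivially on $\Gamma$, so it is an admissible boundary term. After adding $W$, each ground state violates exactly one of the $n$ stars. As $\beta\to\infty$, the thermal expectation of the central star therefore tends to $1-2/n$, while without $W$ it tends to $1$. So uniform LI cannot hold with an error $o(1/\abs\Gamma)$.
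\end{example}

\begin{remark}
For $D\ge2$ the restriction $\beta\ge\beta_0$ cannot be removed. The Potts model with many colours in a weak field is rigid by (b), and it has a first-order transition at a positive temperature \cite{BBL}.
\end{remark}

\subsection{Applications and outlook}

For the chains in (a), LI shows that a fixed local thermal expectation can be computed to accuracy $\varepsilon$ by diagonalizing $O(\log(1/\varepsilon))$ sites, uniformly in the temperature. In any dimension we also prove that local expectations converge to their ground state values at the rate $\e^{-c\beta}$. Convergence of this kind is an input to the low-temperature response theory of \cite{HLW}, where it is proved for the class of \cite{AHLW}.

We do not prove that rigidity is necessary for uniform LI. It is also open whether phases with anyons satisfy uniform DoC in infinite volume. In case (a) the constants come from a compactness argument and are not explicit.

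\section{Setup and main results}

\subsection{Mathematical setup}

Give $\Z^D$ the $\ell^\infty$-metric $d$, with balls $B_r(x)$, and attach $\mathbb C^q$ to each site. Let $\A_X$ be the algebra of observables in $X$, let $\A$ be the quasi-local algebra, and let $\tr$ be its normalized trace. For states $\varphi,\varphi'$, the norm of the restriction of $\varphi-\varphi'$ to $\A_X$ is denoted $\norm{\varphi-\varphi'}_X\in[0,2]$.

A \emph{Hamiltonian} of range $R\ge1$ is a formal sum $H=\sum_xh_x$ with $h_x=h_x^*\in\A_{B_R(x)}$ and $\norm{h_x}\le1$. It generates a dynamics $\tau_t$ on $\A$. A state $\omega$ is a \emph{ground state} if $\omega(A^*[H,A])\ge0$ for all local $A$. It has \emph{gap} $\gamma>0$ if
\begin{equation}\label{eq:gap}
\omega(A^*[H,A])\ge\gamma\bigl(\omega(A^*A)-\abs{\omega(A)}^2\bigr)\qquad\text{for all local }A.
\end{equation}
Uniqueness of the ground state always refers to this infinite-volume definition.

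For finite $\Gamma$, let $H_\Gamma$ be the sum of those $h_x$ for which $B_R(x)$ meets $\Gamma$. A \emph{boundary condition} for $\Gamma$ is any self-adjoint $W$ with finite support disjoint from $\Gamma$. Its norm and its range are arbitrary. The corresponding Gibbs state is
\[
\rho^\beta_{\Gamma,W}(A)=\frac{\tr\bigl(\e^{-\beta(H_\Gamma+W)}A\bigr)}{\tr\bigl(\e^{-\beta(H_\Gamma+W)}\bigr)} .
\]
This includes the free and periodic Gibbs states of all larger boxes.

\begin{definition}[Rigidity]
A state $\varphi$ is \emph{$\lambda$-low in $\Gamma$} if, for some boundary condition $W$, it is supported in the spectral subspace $[E_0,E_0+\lambda]$ of $H_\Gamma+W$, where $E_0=E_0(W)$ is the lowest eigenvalue. The Hamiltonian is \emph{rigid} if there are $\lambda>0$ and $K,L_*\ge1$ such that
\[
\norm{\varphi-\varphi'}_{B_L(x)}\le1
\]
for all $x$, all $L\ge L_*$, and all states $\varphi,\varphi'$ that are $\lambda$-low in $B_{KL}(x)$.
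\end{definition}

A bounded family $(b_x)$ in $\A$ is \emph{almost local} if $\sup_x\dist(b_x,\A_{B_r(x)})=O(r^{-\infty})$.

\begin{definition}
A state $\omega$ is \emph{invertible} (cf.~\cite{KSY}) if there are a second spin system $\A'$ on $\Z^D$, a state $\omega'$ on it, and an automorphism $\chi$ of $\A\otimes\A'$ with two properties: $(\omega\otimes\omega')\circ\chi$ is a pure product state, and $\chi^{\pm1}$ map bounded families of single-site operators to almost local families.

A ground state $\omega$ satisfies the \emph{Peierls condition} if for each almost local family $b_x\ge0$ with $\omega(b_x)=0$ there is $c>0$ such that $\omega$ is still a ground state of $H-c\sum_xb_x$, that is,
\begin{equation}\label{eq:peierls}
\omega(A^*[H,A])\ge c\sum_x\omega(A^*b_xA)\qquad\text{for all local }A .
\end{equation}
\end{definition}

\subsection{Main results}

\begin{theorem}[Local indistinguishability]\label{thm:LI}
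Let $H$ be rigid. Then $H$ has exactly one ground state $\omega$, and $\omega$ is gapped. There are $\beta_0,C,c,\xi>0$, depending only on $D,q,R,\lambda,K,L_*$, such that for each $\beta\ge\beta_0$ there is exactly one $\beta$-KMS state $\omega_\beta$, and
\begin{align}
\abs{\rho^\beta_{\Gamma,W}(A)-\omega_\beta(A)}&\le C\norm A\sum_{x\in X}\e^{-d(x,\Gamma^c)/\xi},\label{eq:LI}\\
\abs{\omega_\beta(A)-\omega(A)}&\le C\norm A\,\abs X\,\e^{-c\beta}\label{eq:arr}
\end{align}
for all finite sets $X$ and $\Gamma$, all $A\in\A_X$, and all boundary conditions $W$ for $\Gamma$.
\end{theorem}

\begin{corollary}[DoC and LPPL]\label{cor:DoC}
Let $H$ be rigid, $\beta\ge\beta_0$, $A\in\A_X$ and $B\in\A_Y$. Then
\[
\abs{\omega_\beta(AB)-\omega_\beta(A)\omega_\beta(B)}\le C\norm A\norm B\,(\abs X+\abs Y)\,\e^{-d(X,Y)/2\xi}.
\]
If $W'\in\A_X$ is self-adjoint and $\rho,\rho'$ are the Gibbs states of $H_\Gamma+W$ and $H_\Gamma+W+W'$, then
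\[
\abs{\rho(B)-\rho'(B)}\le C\norm B\,\abs Y\,\e^{-d(Y,X\cup\Gamma^c)/\xi}.
\]
\end{corollary}

\begin{proof}
For the first bound, let $\Gamma$ be the neighbourhood of $X\cup Y$ of radius $d(X,Y)/2-2R-1$, which we may assume is positive. Then $\rho^\beta_{\Gamma,0}$ factorizes between $X$ and $Y$, and we apply \eqref{eq:LI} to $AB$, $A$ and $B$. For the second, both $\rho$ and $\rho'$ are Gibbs states of $\Gamma\setminus X$ with suitable boundary conditions.
\end{proof}

\begin{theorem}[Rigid Hamiltonians]\label{thm:rigid}\leavevmode
\begin{itemize}
\item[(a)] If $D=1$ and $H$ is translation invariant with a unique ground state, which is gapped, then $H$ is rigid.
\item[(b)] If $H$ has an invertible gapped ground state that satisfies the Peierls condition, then $H$ is rigid.
\item[(c)] If $H$ is rigid, there is $\varepsilon>0$ such that all Hamiltonians $H'$ of range $R$ with $\sup_x\norm{h_x'-h_x}\le\varepsilon$ are rigid, with common constants.
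\end{itemize}
\end{theorem}

\begin{corollary}[Gapped chains at all temperatures]\label{cor:chain}
In case \textup{(a)} there are $C,\xi>0$ such that, for every $\beta\in(0,\infty)$, the unique KMS state satisfies
\begin{align*}
\abs{\omega_\beta(AB)-\omega_\beta(A)\omega_\beta(B)}&\le C\norm A\norm B\,\e^{-d(X,Y)/\xi},\\
\abs{\rho^\beta_{\Gamma,W}(A)-\omega_\beta(A)}&\le C\norm A\,\e^{-d(X,\Gamma^c)/\xi}
\end{align*}
for all finite intervals $X,Y,\Gamma$, all $A\in\A_X$, $B\in\A_Y$, and all boundary conditions $W$.
\end{corollary}

The AKLT chain is an example; uniqueness of its ground state in the present sense is due to Matsui \cite{Mat97}.

\begin{remark}
For a product ground state, the proof of (b) uses \eqref{eq:peierls} only for the projections $b_x$ onto the excited states of site $x$. The Hamiltonians of \cite{AHLW} satisfy this inequality for every relative bound $a<1$, not only for small $a$. So do their finite-volume versions, extended by on-site terms, with the same constants. For these models the estimates above therefore hold up to the boundary. The prefactors are linear in $\abs X$ and $\abs Y$ instead of exponential, and LPPL is uniform in $\beta\ge\beta_0$, as conjectured in \cite{AHLW}.
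\end{remark}

\section{Proofs}\label{sec:proofs}

In this section we prove Theorem~\ref{thm:LI} and Theorem~\ref{thm:rigid}(c). The remaining statements are proved in Section~\ref{sec:verify}.

\subsection{Proof strategy}

Rigidity implies that energy can be extracted locally from any state that differs from the ground state (Section~\ref{sec:extract}). We turn this into jump operators $J_x$ that lower the energy and almost annihilate the ground state. A weighted energy is then a Lyapunov function for the associated Lindbladian, which cools every state rapidly (Section~\ref{sec:cool}).

Next we run two copies of this dynamics. It is a strict contraction, and it stays one if the jump operators are perturbed. Hence two states that are annihilated by the perturbed jump operators in a region agree deep inside that region (Section~\ref{sec:compare}). Finally, the KMS condition equates the action of an energy-lowering operator on one copy of the thermofield double with that of an operator of size $\e^{-c\beta}$ on the other copy. We use this to perturb the jump operators, uniformly in $\beta$, so that they annihilate the thermofield double exactly (Sections~\ref{sec:ann} and~\ref{sec:main}). On two copies no detailed balance condition is needed, and this is why the range of the dynamics can be independent of $\beta$.

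Several ingredients come from earlier work. Local energy extraction and its dual formulation are studied in \cite{FFH,ASR}, and dissipative cooling in \cite{VWC,CHPZ,DCL}. The filtered energy density is from \cite{Has06}. Oscillation norms for quantum semigroups go back to \cite{MZe}; see \cite{RS} for a recent finite-block criterion. Stability of rapid mixing and its use for recovery appear in \cite{CLMP,BCL}. Annihilators of the thermofield double are used to build parent Hamiltonians in \cite{CFHL,CKG,YTZ}.

\subsection{Preliminaries}

Let $H$ be rigid. We may assume $\lambda\le1$, and we set $\gamma=\lambda/20$. The ground states form a nonempty closed face of the state space \cite[Section~5.3.3]{BR}. Fix a pure ground state $\omega$, with GNS vector $\Omega$.

Constants $C,c>0$ may change from line to line. They depend on $D,q,R,\lambda,K,L_*$, and on fixed parameters $m,\kappa,\mu,\gamma',K'$ where these occur. They never depend on $x,r,L,\beta,\Gamma,W$. ``Large'' means larger than such a constant. Constants $C_L$ may also depend on $L$.

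A \emph{column} $a=(a_i)$ is a finite tuple of operators. We write $a^*b=\sum_ia_i^*b_i$ and
\[
\norm a=\Bigl\lVert\sum_ia_i^*a_i\Bigr\rVert^{1/2},\qquad
\norm a_\row=\Bigl\lVert\sum_ia_ia_i^*\Bigr\rVert^{1/2},\qquad
\norm a_\varphi=\varphi(a^*a)^{1/2}.
\]
Other operations act entrywise. A \emph{channel on $\Gamma$} is a column $V$ over $\A_\Gamma$ with $V^*V=1$, acting by $A\mapsto V^*AV$. The dissipator of a column $J$ is
\[
\cD_J(A)=J^*AJ-\tfrac12\{J^*J,A\}=\tfrac12\bigl(J^*[A,J]+[J^*,A]J\bigr),
\]
so that $\cD_J(H)=\re J^*[H,J]$. Let $\E_X$ be the normalized partial trace over $X$, and put $\osc_y(A)=\norm{A-\E_{\{y\}}A}$. Then $\norm{A-\E_XA}\le\sum_{y\in X}\osc_y(A)$.

Given a centre $x$, let $\tau^\ell$ be the dynamics of the terms $h_y$ with $B_R(y)\subset B_\ell(x)$. We use the Lieb--Robinson bound \cite{NSY} in the form
\begin{equation}\label{eq:LR}
\norm{\tau_t'(a)-\tau_t^\ell(a)}\le Cr^D\e^{C\abs t-(\ell-r)}\norm a
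\end{equation}
for columns $a$ over $\A_{B_r(x)}$ with $1\le r\le\ell$, and likewise for the row norm. Here $\tau'$ may be $\tau$, or $\tau^{\ell'}$ with $\ell'\ge\ell$, or the dynamics of $H_\Gamma+W$ with $\Gamma\supset B_\ell(x)$. The bound does not depend on $W$, since Duhamel's formula involves only the terms that cross the boundary of $B_\ell(x)$.

If $A\in\A_{B_r(x)}$ and $0\le A\le1$, then $\norm{\tau_t'(A)-A}\le Cr^D\abs t$. So for any $p\ge0$ with $p\ge p_0$ on $[0,1]$,
\begin{equation}\label{eq:unsmooth}
A\le\frac1{p_0u}\int p(t)\,\tau_t'(A)\dd t+Cr^Du\qquad(0<u\le1).
\end{equation}

\subsection{Extracting energy}\label{sec:extract}

The energy that can be extracted from a state $\varphi$ in $\Gamma$ is
\[
e_\Gamma(\varphi)=\sup\bigl\{-\varphi(V^*[H,V]):V\text{ a channel on }\Gamma\bigr\}.
\]
It increases with $\Gamma$ and vanishes for ground states. Since $V^*[H,V]=V^*(H_\Gamma+W)V-(H_\Gamma+W)$, a state that is $\lambda$-low in $\Gamma$ has $e_\Gamma\le\lambda$.

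We say that \emph{property $\mathrm C(\gamma',K')$} holds if, for all $x$ and all large $r$, each projection $U\in\A_{B_r(x)}$ with $\omega(U)\le1/5$ admits a channel $V$ on $B_{K'r}(x)$ with
\[
U\,V^*[H,V]\,U\le-\gamma'U .
\]

\begin{lemma}\label{lem:extract}
The state $\omega$ has gap $\gamma$, and property $\mathrm C(\gamma,K)$ holds.
\end{lemma}

\begin{proof}
Suppose $e_\Gamma(\varphi)<\varepsilon^2\lambda$ with $\varepsilon<1$. Purify the restriction of $\varphi$ to the $2R$-neighbourhood of $\Gamma$ by a vector $\psi$ on a larger finite set $\Lambda$. By uniqueness of purifications, channels on $\Gamma$ produce from $\psi$ exactly the density matrices $\sigma$ that have the same marginal as $\psi$ on $\Lambda\setminus\Gamma$. The minimax theorem gives
\[
\langle H_\Gamma\rangle_\psi-e_\Gamma(\varphi)
=\min_\sigma\sup_W\bigl[\Tr\sigma(H_\Gamma+W)-\langle W\rangle_\psi\bigr]
=\sup_W\bigl[E_0(W)-\langle W\rangle_\psi\bigr],
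\]
where $\sigma$ runs over all density matrices on $\Lambda$ and $W=W^*\in\A_{\Lambda\setminus\Gamma}$. So $\langle H_\Gamma+W-E_0\rangle_\psi\le\varepsilon^2\lambda$ for some $W$. Projecting $\psi$ onto $[E_0,E_0+\lambda]$ and using Markov's inequality, we find a $\lambda$-low state within $2\varepsilon$ of $\varphi$ on $\Gamma$. Use this with $\varepsilon=1/4$ for $\varphi$, and with $\varepsilon\to0$ for $\omega$. By rigidity, for $r\ge L_*$,
\begin{equation}\label{eq:32}
e_{B_{Kr}(x)}(\varphi)\le\gamma\quad\Longrightarrow\quad\norm{\varphi-\omega}_{B_r(x)}\le3/2 .
\end{equation}

A unit vector in the spectral subspace $[0,\gamma]$ of the GNS Hamiltonian has $e_\Gamma\le\gamma$ for all $\Gamma$. Its state is thus within $3/2$ of $\omega$ in norm. The representation is irreducible, so the vector is not orthogonal to $\Omega$. Hence that spectral subspace is $\mathbb C\Omega$, which proves \eqref{eq:gap}.

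If $\varphi(U)=1$ and $\omega(U)\le1/5$, then $(\varphi-\omega)(2U-1)\ge8/5$, and so $e_{B_{Kr}(x)}(\varphi)>\gamma$ by \eqref{eq:32}. The extracted energy is affine in the state and in the completely positive map. A second application of the minimax theorem gives one channel that works for all such $\varphi$.
\end{proof}

We want to apply such a channel only where an excitation is present. A sharp measurement of the excitation would inject too much energy. The next lemma uses a measurement that almost commutes with $H$ in a relative sense.

\begin{lemma}\label{lem:jump}
Assume $\mathrm C(\gamma',K')$ with $\gamma'\le1$. There is $c_1>0$ such that the following holds for large $r$ and $\e^{-c_1r}\le\eta\le1$. Let $A\in\A_{B_r(x)}$ satisfy $0\le A\le1$ and $\omega(A)\le\eta$. Then there is a column $J=VS$ with
\[
A\le Cr^{D+1}J^*J,\qquad
\cD_J(H)\le-\tfrac{\gamma'}2J^*J+Cr^D\eta^{1/4},\qquad
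\omega(J^*J)\le2\eta^{1/2}.
\]
Here $S\in\A_{B_{2r}(x)}$, $0\le S\le1$, and $V$ is a channel provided by $\mathrm C(\gamma',K')$ at radius $2r$.
\end{lemma}

\begin{proof}
Put $\delta=\gamma'/4$, $p(t)=\frac\delta2\e^{-\delta\abs t}$, and
\[
g=\frac12\Bigl(\eta+\int p(t)\,\tau_t^{2r}(A)\dd t\Bigr),\qquad S=g^{1/4}.
\]
Then $\eta/2\le g\le1$. By \eqref{eq:LR}, replacing $\tau^{2r}$ by $\tau$ or by $\tau^{3r/2}$ changes $g$ by at most $\e^{-cr}$. For small $c_1$ this has two consequences. First, $\omega(g)\le2\eta$. Second, the terms of $H$ that do not enter $\tau^{2r}$ contribute at most $\delta\eta/2$ to $\norm{[H,g]}$. The other terms contribute $-\frac12\int p'(t)\tau_t^{2r}(A)\dd t$ to $\I[H,g]$, and $\abs{p'}=\delta p$. Hence $\pm\I[H,g]\le2\delta g$. In other words, $X=g^{-1/2}[H,g]g^{-1/2}$ has norm at most $\gamma'/2$.

The integral representation of $g^{1/4}$ gives
\[
M:=[H,S]S^{-1}=\frac1{\sqrt2\,\pi}\int_0^\infty\frac{t^{1/2}g^{1/2}}{g+t}\,X\,\frac{t^{3/4}g^{1/4}}{g+t}\,\frac{\mathrm dt}t .
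\]
The squares of the two outer factors have integrals $1$ and $\pi/2$ against $\mathrm dt/t$. By Cauchy--Schwarz, $\norm M\le\norm X\le\gamma'/2$.

The projection $U=\one(g\ge10\eta)$ has $\omega(U)\le1/5$. Let $V$ be its channel. Since $\norm{(1-U)S}\le(10\eta)^{1/4}$ and $\norm{V^*[H,V]}\le Cr^D$,
\[
\cD_J(H)=S\,V^*[H,V]\,S+\re SMS\le-\gamma'S^2+Cr^D\eta^{1/4}+\tfrac{\gamma'}2S^2 .
\]
As $J^*J=S^2=g^{1/2}$, this is the second claim. The third follows from $\omega(g^{1/2})\le\omega(g)^{1/2}$.

For the first, let $\Pi_j=\one(4^{-j-1}<g\le4^{-j})$. By \eqref{eq:unsmooth} with $u=2^{-j}$ we have $\norm{\Pi_jA\Pi_j}\le Cr^D2^{-j}$. At most $Cr$ of the $\Pi_j$ are nonzero, so $A\le Cr\sum_j\Pi_jA\Pi_j\le Cr^{D+1}g^{1/2}$.
\end{proof}

We also record the usual consequence of the gap. Let $p_r$ be the centred Gaussian density of variance $r$. For self-adjoint $A\in\A_{B_r(x)}$ with $\norm A\le1$, set $\tilde A=\int p_r(t)\tau_t(A)\dd t$ and $A^\flat=\int p_r(t)\tau_t^{2r}(A)\dd t\in\A_{B_{2r}(x)}$. By \eqref{eq:LR} and the spectral theorem there is a constant $\kappa_0>0$ such that, for large $r$,
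\begin{equation}\label{eq:flat}
\norm{A^\flat-\tilde A}\le\e^{-\kappa_0r},\qquad\norm{A^\flat-\omega(A)}_\omega\le\e^{-\kappa_0r}.
\end{equation}

\subsection{The cooling dynamics}\label{sec:cool}

Let $L$ be large and $\alpha\in\{\frac12,1\}$, and put
\[
T=L^{D+2},\qquad\xi=L^{6D+7}.
\]
The case $\alpha=1$ serves for Theorem~\ref{thm:LI}, and $\alpha=\frac12$ for Theorem~\ref{thm:rigid}(c). For a column $a$, an operator $O$ and a bounded weight $w\ge0$ on $\Z^D$, define
\[
\abs a_x=\norm a+\sup_{\ell\ge0}\e^{(\ell/L)^\alpha}\norm{a-\E_{B_\ell(x)^c}a},\qquad
\tn O_w=\sum_yw(y)\osc_y(O).
\]
The following light cone estimate holds on any spin system, in particular on $\A\otimes\A$.

\begin{lemma}\label{lem:cone}
Let $F_z$, $z\in\Z^D$, be columns with $\abs{F_z}_z\le C$. Then $\sum_z\cD_{F_z}$ generates a semigroup $\Phi_t$ of unital completely positive maps. If $w(x)\le w(y)\e^{(d(x,y)/L)^\alpha/4}$ for all $x,y$, then
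\begin{equation}\label{eq:growth}
\tn{\Phi_tO}_w\le\e^{CL^{2D}t}\,\tn O_w .
\end{equation}
If $t\le T$ and $O$ acts trivially on $B_\xi(x)$, then
\begin{equation}\label{eq:cone}
\osc_x(\Phi_tO)\le\sum_{y\notin B_\xi(x)}\e^{-(d(x,y)/L)^\alpha/8}\osc_y(O).
\end{equation}
\end{lemma}

\begin{proof}
Telescoping the dissipators of $\E_{B_{nL}(z)^c}F_z$ gives $\cD_{F_z}=\sum_{n\ge0}\cL_{z,n}$. The map $\cL_{z,n}$ acts on $B_{nL}(z)$ and kills operators that are trivial there, so
\begin{equation}\label{eq:pieces}
\norm{\cL_{z,n}O}\le C\e^{-n^\alpha}\sum_{y\in B_{nL}(z)}\osc_y(O).
\end{equation}
Suppose first that only finitely many $F_z$ are nonzero, so that the generator $\cL$ is bounded. By Duhamel's formula and contractivity,
\[
\osc_x(\Phi_tO)\le\osc_x(O)+\int_0^t\norm{[\E_{\{x\}},\cL]\,\Phi_sO}\dd s .
\]
The commutator $[\E_{\{x\}},\cL_{z,n}]$ vanishes unless $x\in B_{nL}(z)$, and it also obeys \eqref{eq:pieces}. Multiply by $w(x)$ and sum over $x$. For fixed $y$ and $n$ there are at most $C(1+nL)^{2D}$ pairs $(x,z)$, and for these $w(x)\le w(y)\e^{n^\alpha/2}$. Gr\"onwall's lemma gives \eqref{eq:growth}.

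By \eqref{eq:growth}, \eqref{eq:pieces} and Duhamel's formula, these semigroups converge on local operators as the set of nonzero $F_z$ increases. The limit inherits \eqref{eq:growth} and the integrated evolution equation. Finally, \eqref{eq:cone} follows from \eqref{eq:growth} with $w(y)=\e^{-(d(x,y)/L)^\alpha/4}$, because $(\xi/L)^{1/2}=L\cdot L^{2D}T$.
\end{proof}

The coefficients in \eqref{eq:cone} sum to less than $\e^{-L}$. So up to time $T$, operators spread by at most $\xi$, up to exponentially small errors.

\begin{proposition}[Cooling]\label{prop:cool}
For large $L$ there are columns $J_x$ over $\A_{B_{4KL}(x)}$ with
\begin{equation}\label{eq:J}
\norm{J_x}\le1,\qquad\norm{J_x}_\omega\le\e^{-cL},\qquad\cD_{J_x}(H)\le-\tfrac\gamma2J_x^*J_x+\e^{-cL},
\end{equation}
such that the semigroup $P_t$ generated by $\sum_x\cD_{J_x}$ has the following property. For each fixed $m\ge1$ and large $L$,
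\begin{equation}\label{eq:cool}
\norm{P_T(B)-\omega(B)}\le\e^{-cL}\norm B\qquad\text{for all }x\text{ and all }B\in\A_{B_{L^m}(x)} .
\end{equation}
\end{proposition}

\begin{proof}
Let $k_y=h_y^\flat-\omega(h_y)$, with the filter taken at radius $L$. Then $k_y\in\A_{B_{2L}(y)}$, $\norm{k_y}\le2$ and $\omega(\abs{k_y})\le\e^{-\kappa_0L}$. Energy conservation gives $\sum_y[\tilde h_y,\cdot\,]=[H,\cdot\,]$ on local operators. By \eqref{eq:LR}, $\tilde h_y$ is within $C\e^{-c\ell}$ of $\A_{B_\ell(y)}$ for $\ell\ge2L$. Together with \eqref{eq:flat}, this yields
\begin{equation}\label{eq:sumk}
\Bigl\lVert\sum_y\cD_J(k_y)-\cD_J(H)\Bigr\rVert\le\e^{-cL}
\end{equation}
whenever $\norm J\le1$ and $J$ is supported in a ball of radius polynomial in $L$.

\emph{Step 1: a Lyapunov function.} Let $2L\le r\le2L^m$, and let $A_y\in\A_{B_r(y)}$ be any family with $\abs{k_y}/4\le A_y\le1$ and $\omega(A_y)\le\e^{-\kappa L}$, for a fixed $\kappa\le c_1$. Let $J_y$ be given by Lemmas~\ref{lem:extract} and~\ref{lem:jump} with $\eta=\e^{-\kappa L}$. Write $n_y=J_y^*J_y$ and $\cL=\sum_y\cD_{J_y}$. Fix $x$ and put
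\[
w(y)=\exp\bigl(-d(x,y)/r^{2D+3}\bigr),\qquad Q=\sum_yw(y)k_y,\qquad N=\sum_yw(y)n_y .
\]
We have
\[
\cL Q=\sum_zw(z)\sum_y\cD_{J_z}(k_y)+\sum_{z,y}\bigl(w(y)-w(z)\bigr)\cD_{J_z}(k_y).
\]
By \eqref{eq:sumk} the first sum is at most $-\frac\gamma2N+\e^{-cL}$. In the second, only pairs with $d(y,z)\le Cr$ contribute. For these, $\abs{w(y)-w(z)}\le Cr^{-2D-2}\min\{w(y),w(z)\}$, and
\[
\pm\cD_{J_z}(k_y)\le2n_z+\tfrac12(n_z^2+k_y^2)\le3n_z+\abs{k_y}\le Cr^{D+1}(n_z+n_y).
\]
So the second sum is at most $Cr^{-1}N$, and $\cL Q\le-\frac\gamma4N+\e^{-cL}$. Also $\pm\theta Q\le\frac\gamma8N$ with $\theta=cr^{-D-1}$. The two signs give
\begin{equation}\label{eq:lyap}
\cL Q\le-\theta Q+\e^{-cL},\qquad\cL Q-\theta Q\le-\tfrac\gamma8N+\e^{-cL}.
\end{equation}
The first inequality implies
\begin{equation}\label{eq:upper}
\e^{t\cL}Q\le r^C\e^{-\theta t}+\e^{-cL}.
\end{equation}
Apply $\e^{-\theta t}\e^{t\cL}$ to the second and integrate over $t\ge0$. Since $Q$ is bounded, every state $\varphi$ satisfies
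\[
\frac\gamma8\int_0^\infty\e^{-\theta t}\varphi(\e^{t\cL}n_x)\dd t\le\varphi(Q)+\e^{-cL}.
\]
The function $t\mapsto\varphi(\e^{t\cL}n_x)$ is nonnegative and has Lipschitz constant $Cr^D$. Therefore
\begin{equation}\label{eq:lower}
\varphi(n_x)^2\le Cr^D\bigl(\varphi(Q)+\e^{-cL}\bigr).
\end{equation}

\emph{Step 2: the energy density relaxes.} Take $r=2L$ and $A_y=\abs{k_y}/2$. This defines the columns $J_y$ and the semigroup $P_t$ of the proposition, and \eqref{eq:J} holds. Now $\theta T\ge cL$. Apply \eqref{eq:lower} to $\varphi\circ P_T$ and use \eqref{eq:upper}. We get $\norm{P_Tn_x}\le\e^{-cL}$, and hence
\begin{equation}\label{eq:ksmall}
\norm{P_Tk_y}\le\e^{-cL}\qquad\text{for all }y.
\end{equation}

\emph{Step 3: all observables relax.} We may assume $B=B^*$, $\norm B\le1$ and $\omega(B)=0$. With $r=2L^m$, let
\[
b=\frac B2+\frac\I{2\pi}\int_0^\infty\e^{-t^2/2L}\,\bigl(\tau_t^r(B)-\tau_{-t}^r(B)\bigr)\frac{\mathrm dt}t\ \in\A_{B_r(x)}.
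\]
Then $B=b+b^*$. The integrand is bounded by $Cr^D\e^{-t^2/2L}$, so $\norm b\le L^{C_0}$ for a constant $C_0$. By \eqref{eq:LR}, replacing $\tau^r$ by $\tau$ changes $b$ by at most $\e^{-cL}$. After this replacement, $b\Omega=\frac12\operatorname{erfc}\bigl(\sqrt{L/2}\,H_\omega\bigr)B\Omega$, where $H_\omega$ is the GNS Hamiltonian. The gap thus gives $\norm b_\omega\le\e^{-cL}$.

Apply Step 1 at this radius $r$ to the family $A_y=\abs{k_y}/4+\delta_{xy}\,b^*b/(2L^{2C_0})$. Evaluate \eqref{eq:lower} in a state $\varphi\circ P_T$, with $P_T$ from Step 2. By \eqref{eq:ksmall} the right side is at most $\e^{-cL}$. So $\varphi(P_T(b^*b))\le\e^{-cL}$, and \eqref{eq:cool} follows by Cauchy--Schwarz.
\end{proof}

\subsection{A comparison principle on two copies}\label{sec:compare}

Let $\bar A$ and $A^{\mathsf T}$ denote complex conjugation and transposition in a product basis. On $\A\otimes\A$, the columns $\mathbf J_x=(J_x\otimes1,\ 1\otimes\bar J_x)$ generate the semigroup $P_t\otimes\bar P_t$.

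\begin{proposition}\label{prop:compare}
Let $L$ be large, and let $F_x$ be columns over $\A\otimes\A$ with $\abs{F_x-\mathbf J_x}_x\le\varepsilon:=\e^{-\sqrt L}$. Then there is a state $\sigma$ on $\A\otimes\A$ such that, for every state $\Psi$ and every $O$ supported in a finite set $X$,
\[
\abs{\Psi(O)-\sigma(O)}\le C_L\norm O\sum_{y\in X}\sup_z\,\e^{-(d(y,z)/\xi)^\alpha}\norm{F_z}_\Psi .
\]
\end{proposition}

\begin{proof}
Let $\Phi_t$ be generated by $\sum_z\cD_{F_z}$, and fix $x$.

\emph{Step 1: an erased ball can be restored.} Let $P'_t$ be generated by the $J_z$ with $z\in B_{6\xi}(x)$, and let $\cR=\E_{B_\xi(x)}\circ P_T'$. This map is given by a channel $V$ on $B_{7\xi}(x)$. We claim that $\abs{\omega(\cR h_y)-\omega(h_y)}\le\e^{-cL}$ for all $y$.

If $y\in B_{3\xi}(x)$, then \eqref{eq:cone} and Duhamel's formula show that $P_T'h_y$ is within $\e^{-cL}$ of $P_Th_y$, and \eqref{eq:cool} applies. Otherwise, \eqref{eq:cone} shows that $\cR h_y$ is within $\e^{-cL}$ of $P_T'h_y$. Moreover $\norm{\omega\circ P_T'-\omega}\le\e^{-cL}$, because $\norm{\omega\circ\cD_{J_z}}\le2\norm{J_z}_\omega$. This proves the claim.

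Summing over $y\in B_{8\xi}(x)$ gives $\omega(V^*[H,V])\le\e^{-cL}$. By \eqref{eq:gap}, the column $b=V-\omega(V)$ satisfies $\omega(b^*b)\le\e^{-cL}$. By \eqref{eq:cool}, $\norm{P_T(b^*b)}\le\e^{-cL}$.

\emph{Step 2: $\Phi_T$ forgets the site $x$.} The pieces of $\cD_{F_z}-\cD_{\mathbf J_z}$ obey \eqref{eq:pieces} with an extra factor $\varepsilon$. By \eqref{eq:cone}, $\sum_y\osc_y(P_t(b^*b))\le C\xi^D$ for $t\le T$. Duhamel's formula therefore gives
\[
\norm{\Phi_T(b^*b\otimes1)}\le\e^{-cL}+L^C\varepsilon\le\varepsilon^{1/2},
\]
and likewise on the second copy. Now $V$ is the sum of $b$ and a scalar column of squared length $1-\omega(b^*b)$. Cauchy--Schwarz in the states $\Psi\circ\Phi_T$, used once for each copy, yields
\[
\bigl\lVert\Phi_T\bigl((\cR\otimes\bar\cR)O-O\bigr)\bigr\rVert\le C\varepsilon^{1/4}\norm O\qquad\text{for all }O\in\A\otimes\A .
\]
The operator $(\cR\otimes\bar\cR)O$ is trivial on $B_\xi(x)$. So $\osc_x(\Phi_TO)\le C\varepsilon^{1/4}\norm O$ by \eqref{eq:cone}.

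\emph{Step 3: contraction.} Apply the last bound to $O-\E_{B_\xi(x)}O$, and \eqref{eq:cone} to $\E_{B_\xi(x)}O$:
\[
\osc_x(\Phi_TO)\le C\varepsilon^{1/4}\sum_{y\in B_\xi(x)}\osc_y(O)+\sum_{y\notin B_\xi(x)}\e^{-(d(x,y)/L)^\alpha/8}\osc_y(O).
\]
Let $w$ be a bounded weight with $w(x)\le w(y)\e^{(d(x,y)/\xi)^\alpha}$. Multiplying by $w(x)$ and summing gives $\tn{\Phi_TO}_w\le\frac12\tn O_w$ for large $L$. With \eqref{eq:growth},
\begin{equation}\label{eq:contract}
\tn{\Phi_tO}_w\le C_L2^{-t/T}\tn O_w .
\end{equation}
For $w=1$ and local $O$, this shows $\norm{\Phi_tO-\tr(\Phi_tO)}\to0$. The maps $\Phi_t$ are unital contractions, so $\Phi_tO$ converges to a scalar $\sigma(O)$, and $\sigma$ is a state.

Finally, take $w(y)=\sup_z\e^{-(d(y,z)/\xi)^\alpha}\norm{F_z}_\Psi$, which is an admissible weight. By Cauchy--Schwarz,
\[
\abs{\Psi(\cD_{F_z}O)}\le\tfrac12w(z)\bigl(\norm{[O,F_z]}+\norm{[O^*,F_z]}\bigr).
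\]
Expanding the commutators as in \eqref{eq:pieces} gives $\sum_z\abs{\Psi(\cD_{F_z}O)}\le C_L\tn O_w$. Hence
\[
\abs{\Psi(O)-\sigma(O)}\le C_L\int_0^\infty\tn{\Phi_tO}_w\dd t\le C_L\tn O_w\le2C_L\norm O\sum_{y\in X}w(y).\qedhere
\]
\end{proof}

\subsection{Annihilators and lowering operators}\label{sec:ann}

Three lemmas connect the columns $J_x$ to the KMS condition. The first improves an approximate annihilator of $\omega$ at the cost of doubling its range.

\begin{lemma}\label{lem:sharpen}
Fix $0<\kappa\le\kappa_0/2$ and let $r$ be large. Let $a$ be a column over $\A_{B_r(x)}$ with $\norm a\le1$ and $\omega(a^*a)\le\e^{-\kappa r}$. Then there is a column $a'$ with the same properties at radius $2r$, such that $\norm{a-a'}\le\e^{-\kappa r/5}$.
\end{lemma}

\begin{proof}
Let $\Pi=\one\bigl((a^*a)^\flat\le2\e^{-\kappa r}\bigr)$ and $a'=a(1-\Pi)$. By \eqref{eq:flat} and Chebyshev's inequality, $\omega(1-\Pi)\le\e^{2\kappa r-2\kappa_0r}\le\e^{-2\kappa r}$. By \eqref{eq:unsmooth} with $u=\e^{-\kappa r/2}$, we have $\norm{a\Pi}^2\le Cr^D\e^{-\kappa r/2}$.
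\end{proof}

The KMS condition exchanges column and row norms. The row norm of a channel can be exponential in the volume of its support, which would overwhelm the Boltzmann factor. The second lemma removes this entropic obstruction.

\begin{lemma}\label{lem:entropy}
Property $\mathrm C(\gamma/5,3)$ holds with channels that satisfy $\norm V_\row^2\le\e^{\sqrt r}$.
\end{lemma}

\begin{proof}
In this proof only, use Proposition~\ref{prop:cool} with $m=6D+8$ and $L=r^{1/m}$. Then $\xi=r/L$ and $T\le\sqrt r$. Let $J$ be the column formed by all $J_z$ with $z\in B_{2r}(x)$, and let $N=J^*J$. By \eqref{eq:cool} and \eqref{eq:cone}, $\norm{\e^{T\cD_J}U-\omega(U)}\le\e^{-cL}$.

If a state has $\varphi(N)\le r^{-2D-2}$, then $\norm{\varphi\circ\e^{T\cD_J}-\varphi}\le CTr^Dr^{-D-1}$, and so $\varphi(U)\le1/4$. Thus $\Pi=\one(N\le r^{-2D-2})$ satisfies $\norm{U\Pi U}=\norm{\Pi U\Pi}\le1/4$. With $s=2r^{2D+2}$ we have $\e^{-sN}\le\Pi+\e^{-2}$, and hence $U\e^{-sN}U\le U/2$.

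Let $V$ be a Kraus column of the channel that stops at the first jump,
\[
V^*AV=\e^{-sN/2}A\e^{-sN/2}+\int_0^s\e^{-tN/2}J^*AJ\e^{-tN/2}\dd t
=A+\int_0^s\e^{-tN/2}\cD_J(A)\e^{-tN/2}\dd t .
\]
It acts on $B_{3r}(x)$. By \eqref{eq:J}, $V^*[H,V]\le-\frac\gamma2(1-\e^{-sN})+\e^{-cL}$, so $UV^*[H,V]U\le-\frac\gamma5U$. A trace bound gives $\norm{J_z}_\row^2\le q^{\abs{B_{4KL}(z)}}$. Therefore $\norm V_\row^2\le1+s\norm J_\row^2\le r^C\e^{CL^D}\le\e^{\sqrt r}$.
\end{proof}

The third lemma shows that a column which lowers the energy on average is controlled by its negative-frequency part. It holds for any Hamiltonian. For a real Schwartz function $f$ with $\int f^2=1$, a local column $Y$ and $\mu>0$, define
\begin{equation}\label{eq:G}
\hat Y(\nu)=\frac1{\sqrt{2\pi}}\int\e^{-\I\nu t}f(t)\,\tau_t(Y)\dd t,\qquad
G=\int_{-\infty}^{-\mu/2}\abs\nu\,\hat Y(\nu)^*\hat Y(\nu)\dd\nu .
\end{equation}
If $\norm Y\le1$ and $Y$ is supported in $B_r(x)$, three integrations by parts give, for the windows $f$ used below,
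\begin{equation}\label{eq:nuint}
\int\abs\nu\,\norm{\hat Y(\nu)}\dd\nu\le r^C .
\end{equation}

\begin{lemma}\label{lem:lower}
Let $r$ be large, $0<\zeta\le1$, and $f^2\ge1/r$ on $[0,1]$. Let $Y$ be a column over $\A_{B_r(x)}$ with $\norm Y\le1$ and $\cD_Y(H)\le-\mu Y^*Y+\zeta$. If $G'\ge0$ and $\norm{G-G'}\le\zeta$, then
\[
\norm{Y\,\zeta(G'+\zeta)^{-1}}\le r^C\zeta^{1/4}.
\]
\end{lemma}

\begin{proof}
Apply Plancherel's theorem to $t\mapsto f(t)\tau_t(Y)\psi$, for vectors $\psi$ in a faithful representation. It gives $I:=\int\hat Y^*\hat Y\dd\nu=\int f^2\,\tau_t(Y^*Y)\dd t$, and
\[
\int\nu\,\hat Y^*\hat Y\dd\nu=\int f^2\,\tau_t(\cD_Y(H))\dd t\le-\mu I+\zeta .
\]
The term containing $f'$ drops out on taking the real part. The left side is at least $-\frac\mu2I-G$, so $\frac\mu2I\le G+\zeta\le G'+2\zeta$. By \eqref{eq:unsmooth} with $u=\zeta^{1/2}$,
\[
Y^*Y\le r^C\bigl(\zeta^{-1/2}(G'+\zeta)+\zeta^{1/2}\bigr).
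\]
Multiply on both sides by $\zeta(G'+\zeta)^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:LI}}\label{sec:main}

Take $\alpha=1$ and $L$ large. Put $r_i=2^i\cdot4KL$, $\mu=\gamma/10$ and $\beta_0=\mu r_0$. For $\beta\ge\beta_0$, choose $j$ with $\beta/\mu\le r_j<2\beta/\mu$, and write $r=r_j$. Fix a site $x$.

\emph{Step 1: from scale $L$ to scale $\beta$.} Start from $a_0=J_x$ and iterate Lemma~\ref{lem:sharpen}, with a constant $\kappa$ allowed by \eqref{eq:J}. This gives columns $a_i$ over $\A_{B_{r_i}(x)}$ with
\begin{equation}\label{eq:ai}
\norm{a_i}\le1,\qquad\omega(a_i^*a_i)\le\e^{-\kappa r_i},\qquad\norm{a_{i+1}-a_i}\le\e^{-\kappa r_i/5}.
\end{equation}
Since $\kappa$ does not depend on $L$, we have $\abs{a_j-J_x}_x\le\sum_i3\e^{2r_i/L-\kappa r_i/5}\le\e^{-cL}$. Lemmas~\ref{lem:jump} and~\ref{lem:entropy}, applied to $a_i^*a_i$, give columns $Y_i$ over $\A_{B_{6r_i}(x)}$ with $\norm{Y_i}\le1$ and
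\begin{equation}\label{eq:Yi}
a_i^*a_i\le Cr_i^{D+1}Y_i^*Y_i,\qquad\cD_{Y_i}(H)\le-\mu Y_i^*Y_i+\e^{-cr_i},\qquad\norm{Y_i}_\row\le\e^{\sqrt{r_i}} .
\end{equation}

\emph{Step 2: the thermofield double.} Let $\rho$ be a $\beta$-KMS state of a dynamics $\tau'$, with GNS vector $\Omega_\rho$ and modular conjugation $\mathcal J$. Its thermofield double is the state
\[
\Psi_\rho(A\otimes B)=\langle\Omega_\rho,A\,\mathcal J\bar B\mathcal J\,\Omega_\rho\rangle
\]
on $\A\otimes\A$. For a density matrix $\varrho$ this equals $\Tr(\varrho^{1/2}A\varrho^{1/2}B^{\mathsf T})$. The first marginal of $\Psi_\rho$ is $\rho$. For $\tau'$-entire $A$, the KMS condition reads $A\Omega_\rho=\mathcal J\,\tau'_{-\I\beta/2}(A)^*\Omega_\rho$, that is,
\begin{equation}\label{eq:kms}
\norm{A\otimes1-1\otimes\tau'_{-\I\beta/2}(A)^{\mathsf T}}_{\Psi_\rho}=0 .
\end{equation}
The antilinear automorphism $\Theta(A\otimes B)=\bar B\otimes\bar A$ is implemented by $\mathcal J$, so it preserves $\norm\cdot_{\Psi_\rho}$.

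\emph{Step 3: the perturbed jump operators.} Write $a=a_j$ and $Y=Y_j$, and use \eqref{eq:G} with $f(t)=(2\pi r)^{-1/4}\e^{-t^2/4r}$. Shifting the time variable gives
\[
\hat Y^\beta(\nu):=\tau_{-\I\beta/2}(\hat Y(\nu))=\frac{\e^{\nu\beta/2}}{\sqrt{2\pi}}\int\e^{-\I\nu t}f(t+\I\beta/2)\,\tau_t(Y)\dd t .
\]
Here $\abs{f(t+\I\beta/2)}=\e^{\beta^2/16r}f(t)\le\e^{\mu\beta/16}f(t)$. So for $\nu\le-\mu/2$ the kernel is bounded by $\e^{\nu\beta/4}f(t)$, and
\begin{equation}\label{eq:small}
\norm{\hat Y^\beta(\nu)^{\mathsf T}}=\norm{\hat Y^\beta(\nu)}_\row\le r\,\e^{\sqrt r}\,\e^{\nu\beta/4}.
\end{equation}
Put $M(\nu)=\hat Y(\nu)\otimes1-1\otimes\hat Y^\beta(\nu)^{\mathsf T}$ and
\[
\mathbf G=\int_{-\infty}^{-\mu/2}\abs\nu\,(\hat Y(\nu)\otimes1)^*M(\nu)\dd\nu .
\]
Since $\beta>\mu r/2$, \eqref{eq:nuint} and \eqref{eq:small} give $\norm{\mathbf G-G\otimes1}\le\e^{-cr}$.

Let $\ell\ge12r$. In $\hat Y(\nu)$ and $M(\nu)$, replace $\tau$ by $\tau^\ell$, or by the dynamics of any $H_\Gamma+W$ with $\Gamma\supset B_\ell(x)$. This changes both columns by at most $\e^{-c\ell}$, uniformly in $\nu\le-\mu/2$. Indeed, \eqref{eq:LR} handles $\abs t\le c\ell$, and the remaining Gaussian tail is at most $\e^{-c\ell^2/r}$. By \eqref{eq:nuint} and \eqref{eq:small}, $G$ and $\mathbf G$ are therefore within $\e^{-c\ell}$ of operators supported in $B_\ell(x)$.

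Let $G'=\E_{B_{12r}(x)^c}G$ and $\zeta=\e^{-c_2r}$, where $c_2$ is less than half of each of the rates in this step and in \eqref{eq:Yi}. Define
\[
F=\bigl(a(G'+\zeta)^{-1}\otimes1\bigr)\mathbf G,\qquad F_x=(F,\ \Theta F).
\]
We have
\[
F-a\otimes1=-a\zeta(G'+\zeta)^{-1}\otimes1+\bigl(a(G'+\zeta)^{-1}\otimes1\bigr)(\mathbf G-G'\otimes1).
\]
The first term is at most $r^C\zeta^{1/4}$ by \eqref{eq:Yi} and Lemma~\ref{lem:lower}. The second is exponentially small by the choice of $c_2$. Hence
\begin{equation}\label{eq:Fa}
\norm{F-a\otimes1}\le\e^{-cr},
\end{equation}
and $F$ is within $\e^{-c\ell}$ of a column supported in $B_\ell(x)$ for $\ell\ge12r$. These rates do not depend on $L$. For large $L$ they imply $\abs{F-a\otimes1}_x\le\e^{-cr}$, and with Step 1, $\abs{F_x-\mathbf J_x}_x\le\e^{-\sqrt L}$.

Fix such an $L$; it does not depend on $\beta$. Let $\sigma$ be the state given by Proposition~\ref{prop:compare}. It depends on $\beta$, but not on $\Gamma$ or $W$.

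\emph{Step 4: uniqueness.} If $\rho$ is a $\beta$-KMS state of $\tau$, then $\norm{M(\nu)}_{\Psi_\rho}=0$ by \eqref{eq:kms}. So $\norm{F_x}_{\Psi_\rho}=0$ for all $x$, and $\Psi_\rho=\sigma$. KMS states exist \cite{BR}. Hence there is exactly one, namely the first marginal $\omega_\beta$ of $\sigma$.

Let $\bar\omega(B)=\omega(B^{\mathsf T})$. By \eqref{eq:ai} and \eqref{eq:Fa}, $\norm{F_x}_{\omega\otimes\bar\omega}\le C\e^{-c\beta}$. Proposition~\ref{prop:compare} now gives \eqref{eq:arr}. In particular $\omega=\lim_{\beta\to\infty}\omega_\beta$. Since $\omega$ was an arbitrary pure ground state, the ground state is unique.

\emph{Step 5: finite volumes.} Let $\rho=\rho^\beta_{\Gamma,W}$, which is a KMS state for the dynamics of $H_\Gamma+W$, and let $d=d(x,\Gamma^c)$. We claim that
\begin{equation}\label{eq:dark}
\norm{F_x}_{\Psi_\rho}\le C_L\e^{-cd}.
\end{equation}
For $d\le12r_0$ this is trivial. For $d>12r$, the column $M(\nu)$ is within $C\e^{-cd}$ of its analogue for $H_\Gamma+W$, and that analogue annihilates $\Psi_\rho$. So $\norm F_{\Psi_\rho}\le\zeta^{-1}r^C\e^{-cd}$, which gives \eqref{eq:dark}.

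In the remaining case, choose $i\le j$ with $6r_i<d\le12r_i$. Then $Y_i$ is supported in $\Gamma$. For $A\in\A_\Gamma$, the energy--entropy balance inequality \cite[Theorem~5.3.15]{BR} states that
\[
\rho(A^*A)\log\frac{\rho(A^*A)}{\rho(AA^*)}\le\beta\,\rho(A^*[H,A]).
\]
Sum this over the entries of $Y_i$, and use the log-sum inequality and \eqref{eq:Yi}. For $n=\rho(Y_i^*Y_i)$ we get
\[
n\bigl(\log n-2\sqrt{r_i}\bigr)\le\beta\bigl(-\mu n+\e^{-cr_i}\bigr).
\]
So either $n\le2\e^{-cr_i}/\mu$, or $\log n\le2\sqrt{r_i}-\mu\beta/2$. Since $\beta>\mu r_i/2$, in both cases $n\le\e^{-cr_i}$. Thus $\norm{a_i}_\rho\le\e^{-cr_i}$ by \eqref{eq:Yi}. Also $\norm{F-a_i\otimes1}\le C\e^{-cr_i}$ by \eqref{eq:ai} and \eqref{eq:Fa}. This proves \eqref{eq:dark}.

Since $1/\xi\le c$ for large $L$, inserting \eqref{eq:dark} into Proposition~\ref{prop:compare} gives \eqref{eq:LI}.\qed

\subsection{Proof of Theorem~\ref{thm:rigid}(c)}

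Take $\alpha=\frac12$ and $L$ large, and let $J_x$ be the columns constructed for $H$. If $\sup_x\norm{h'_x-h_x}\le\e^{-L}$, then \eqref{eq:J} gives $\cD_{J_x}(H')\le-\frac\gamma2J_x^*J_x+\zeta$ with $\zeta=\e^{-cL}$.

Choose a real even window $f$ with $\abs{f(t)}\le C\e^{-\abs t^{2/3}}$, whose Fourier transform is smooth, nonnegative and supported in $[-\gamma/16,\gamma/16]$. Use \eqref{eq:G} with $Y=J_x$, $\mu=\gamma/2$ and the dynamics of $H'$. By \eqref{eq:LR} and \eqref{eq:nuint}, $G$ is within $\e^{-c\ell^{2/3}}$ of $\A_{B_\ell(x)}$ for $\ell\ge L^2$. Put
\[
G'=\E_{B_{L^2}(x)^c}G,\qquad F=J_x(G'+\zeta)^{-1}G,\qquad F_x=(F\otimes1,\ 1\otimes\bar F).
\]
As for \eqref{eq:Fa}, Lemma~\ref{lem:lower} gives $\norm{F-J_x}\le\e^{-cL}$. With the tail bound, this implies $\abs{F_x-\mathbf J_x}_x\le\e^{-\sqrt L}$ for large $L$. Fix such an $L$.

Let $\varphi$ be $(\gamma/8)$-low in $\Gamma$ for $H'$, with boundary condition $W$. For $\nu\le-\gamma/4$, the analogue of $\hat Y(\nu)$ for the dynamics of $H'_\Gamma+W$ lowers the energy by at least $3\gamma/16>\gamma/8$. It therefore annihilates $\varphi$. By \eqref{eq:LR},
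\[
\norm{F_x}_{\varphi\otimes\bar\varphi}\le C_L\e^{-c\,d(x,\Gamma^c)^{2/3}} .
\]
For $\Gamma=B_{2\ell}(y)$, Proposition~\ref{prop:compare} shows that on $B_\ell(y)$ the state $\varphi$ is within $C_L\ell^D\e^{-\sqrt{\ell/\xi}}$ of the first marginal of $\sigma$. This is below $1/2$ for all sufficiently large $\ell$, so $H'$ is rigid.\qed

\section{Gapped chains and invertible phases}\label{sec:verify}

In this section $H$ is not assumed to be rigid, and $\gamma$ denotes the gap of the given ground state $\omega$. For (a) and (b) it suffices to show that low states are within $1/2$ of $\omega$ on the inner ball. We centre balls at the origin; all estimates are uniform in the centre.

\subsection{Proof of Theorem~\ref{thm:rigid}(a)}

We transplant the middle part of a low state into a copy of $\omega$ and then use the gap.

\emph{Step 1: compactness.} For all $r$ and $\varepsilon>0$ there are $r'$ and $\lambda>0$ such that
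\begin{equation}\label{eq:compact}
e_{B_{r'}(x)}(\varphi)\le\lambda\quad\Longrightarrow\quad\norm{\varphi-\omega}_{B_r(x)}\le\varepsilon .
\end{equation}
Otherwise, translation invariance and weak-$*$ compactness give a state $\varphi\ne\omega$ with $e_\Gamma(\varphi)=0$ for all finite $\Gamma$. Differentiating along local unitary groups shows that $\varphi$ is stationary, so $\varphi(A^*[H,A])$ is real. Differentiating along the channels $\e^{t\cD_A}$ shows that it is nonnegative. Then $\varphi$ is a second ground state, a contradiction.

\emph{Step 2: repairing a swap.} On two copies, let $\omega_2=\omega\otimes\omega$ and $h_{2,y}=h_y\otimes1+1\otimes h_y$. Let $S_+$ and $S_-$ be the automorphisms that exchange the copies on $[0,\infty)$ and on $(-\infty,0]$. We claim that for each $\varepsilon>0$ there are local channels $V_\pm$ such that
\begin{equation}\label{eq:repair}
\omega_2(Z_\pm)\le\varepsilon,\qquad Z_\pm=\sum_y\bigl(S_\pm(V_\pm^*h_{2,y}V_\pm)-h_{2,y}\bigr).
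\end{equation}
The sum is finite, because $h_{2,y}$ is symmetric in the two copies.

We use the split property \cite{Mat13}: the GNS representation of a unique gapped ground state of such a chain is a tensor product of representations of the two half-chains. So $S_\pm$ is unitarily implemented in the irreducible GNS representation of $\omega_2$. By Kadison's transitivity theorem, for any $\varepsilon'>0$ there is a local unitary $u$ such that $\varphi_1(A)=\omega_2(S_\pm(u^*Au))$ satisfies $\norm{\varphi_1-\omega_2}\le\varepsilon'$.

This does not yet control the energy, since $u$ may have large support. Let $B_r$, $r\ge2R$, contain that support. Let $Q\ge0$ be the sum of the terms $h_{2,y}$ inside $B_r$, minus its lowest eigenvalue. Replacing the state in $B_r$ by a null vector of $Q$ cannot lower the energy of $\omega_2$, and only $O(R)$ terms cross the boundary. Hence $\omega_2(Q)\le C$, independently of $r$.

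Let $\mathcal C$ be the channel that measures whether $Q\le M$, and makes this replacement if not. Then $\mathcal C(Q)=Q\,\one(Q\le M)$, and $\norm{\omega_2\circ\mathcal C-\omega_2}\le CM^{-1/2}$ by Markov's inequality. Let $V_\pm$ represent $A\mapsto u^*\mathcal C(A)u$. The inner terms contribute $\varphi_1(\mathcal C(Q))-\omega_2(Q)\le M\varepsilon'$ to $\omega_2(Z_\pm)$. The boundary terms contribute at most $C(\varepsilon'+M^{-1/2})$. Choosing first $M$ and then $\varepsilon'$ proves \eqref{eq:repair}.

\emph{Step 3: transplanting.} Let $\varphi$ be $\lambda$-low in $B_{3L}$. In the state $\varphi\otimes\omega$, exchange the copies on $[-2L,2L]$, and then apply the translates of $V_\pm$ at $\mp2L$. The total energy changes by the expectation of the two translated operators $Z_\pm$. By \eqref{eq:compact} and \eqref{eq:repair}, this change is at most $4\varepsilon$ if $\lambda\le\varepsilon$ is small enough and $L$ is large enough.

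Each copy has undergone a channel on $B_{3L}$, with the other copy as an ancilla. The first copy loses energy at most $\lambda$, so the second gains at most $5\varepsilon$. By \eqref{eq:gap}, the new state of the second copy is within $2\sqrt{5\varepsilon/\gamma}$ of $\omega$. On $B_L$ that state equals $\varphi$. Take $\varepsilon=\gamma/80$.\qed

\subsection{Proof of Theorem~\ref{thm:rigid}(b)}

Call the images under $\chi$ of the single-site algebras of $\A\otimes\A'$ the \emph{new sites}. With respect to them, $\hat\omega=\omega\otimes\omega'$ is a pure product state, which we call the vacuum. Averaging over single-site unitaries shows that a column on the old sites of $B_s$ is within relative error $s^DO(\ell^{-\infty})$ of a column on the new sites of $B_{s+\ell}$, and conversely.

Let $p_x$ project onto the excited states of the new site $x$, and let $b_x=(\mathrm{id}\otimes\omega')(p_x)$. This is an almost local family with $b_x\ge0$ and $\omega(b_x)=0$. Let $c_*$ be its constant in \eqref{eq:peierls}. Let $k_x=\int f(t)\tau_t(h_x)\dd t-\omega(h_x)$, where $f$ is a real Schwartz function with $\int f=1$ and Fourier support in $(-\gamma,\gamma)$. Then $(k_x)$ is almost local, $\omega(k_x^2)=0$, and $\sum_x[k_x,\cdot\,]=[H,\cdot\,]$.

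Let $\varphi$ be $\lambda$-low in $B_{KL}$, with $K=8\cdot3^D$ and $\lambda=c_*/20$. Put $\Phi=\varphi\otimes\omega'$, $n_z=\Phi(p_z)=\varphi(b_z)$ and $N(s)=\sum_{z\in B_s}n_z$. Let $\cR_Y$ be the map that evaluates the new sites of $Y$ in the vacuum.

For $m_x=k_x$ or $m_x=b_x$, telescoping $\cR_{B_r(x)^c}m_x$ over $r$ gives $m_x=\sum_{r\ge0}m_{x,r}$. Each $m_{x,r}$ is self-adjoint, acts on the new sites of $B_r(x)$, and annihilates the vacuum. Hence $\pm m_{x,r}\le O(r^{-\infty})\sum_{z\in B_r(x)}p_z$. Let $Y=B_s$. A term whose ball lies inside $Y$, or outside $Y$, contributes equally to each of the three sums
\[
\sum_{x\in Y}\Phi(m_x),\qquad\sum_x\Phi(\cR_{Y^c}m_x),\qquad\sum_x\Phi(m_x-\cR_Ym_x).
\]
So these sums agree up to $\Delta(s)=\sum_zg\bigl(\abs{d(0,z)-s}\bigr)n_z$, for a function $g$ that decays faster than any power.

The state $\Phi\circ\cR_{Y^c}$ arises from $\hat\omega$ by a channel $V$ on the new sites of $Y$. Inequality \eqref{eq:peierls} extends to $\hat\omega$ by expanding in an $\omega'$-orthonormal basis, and then to almost local operators by continuity. Thus
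\[
\sum_x\Phi(\cR_{Y^c}k_x)=\hat\omega(V^*[H,V])\ge c_*\sum_x\Phi(\cR_{Y^c}b_x).
\]
On the other hand, $\sum_x\Phi(k_x-\cR_Yk_x)$ is the energy that the channel $\cR_Y$ extracts from $\Phi$. Truncate its Kraus column to the old sites of $B_{2s}$ and renormalize it to a channel. This changes the extracted energy by $O(s^{-\infty})$. With $\A'$ as an ancilla, the result is a channel on $\A_{B_{2s}}$, which extracts at most $\lambda$ if $2s\le KL$. Altogether,
\[
c_*N(s)\le\lambda+O(s^{-\infty})+C\Delta(s).
\]
Averaging over $s\in[r,2r]$ gives, for $4r\le KL$,
\[
N(r)\le\frac1{20}+O(r^{-\infty})+\frac CrN(3r).
\]
Iterate this $D+1$ times, starting from $r=2L$, and finish with $N(s)\le Cs^D$. We get $N(2L)\le\frac1{20}+o(1)$. So $\Phi$ is within $2/\sqrt{20}+o(1)$ of the vacuum on the new sites of $B_{2L}$. It follows that $\norm{\varphi-\omega}_{B_L}\le1/2$ for large $L$.\qed

\subsection{Proof of Corollary~\ref{cor:chain}}

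For $\beta\ge\beta_0$ the claims follow from \eqref{eq:LI} and the proof of Corollary~\ref{cor:DoC}, since the sum in \eqref{eq:LI} is geometric in one dimension. For $\beta\le\beta_0$ we need Araki's clustering theorem \cite{Araki} with uniform constants and without translation invariance; see also \cite{BC}. We recall the transfer operator argument to make the uniformity visible.

\begin{lemma}\label{lem:araki}
Let $D=1$ and $\beta\le\beta_0$, and let $\rho$ be the Gibbs state of a finite interval with free ends. If $B$ is supported to the left of $A$ at distance $d$, then $\abs{\rho(BA)-\rho(B)\rho(A)}\le C\norm A\norm B\,\e^{-cd}$, where $C,c$ depend only on $R$ and $\beta_0$.
\end{lemma}

\begin{proof}
Let the interval be $[1,n]$. Let $\varrho_I$ be the free Gibbs density matrix of a subinterval $I$, with state $\rho_I$, and abbreviate the index $[k,n]$ by $k$. For $k<m$, put $E=\varrho_k^{1/2}(\varrho_{[k,m)}\otimes\varrho_m)^{-1/2}$. Araki's estimates \cite{Araki,BCP} state that $\norm{E^{\pm1}}\le C$ and that $E$ is within $C2^{-j}$ of $\A_{[m-j,m+j]}$ for all $j$, where $C$ depends only on $R$ and $\beta_0$. The positive maps
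\[
\cT_{k,m}(B)=\varrho_m^{-1/2}\Tr_{[k,m)}\bigl(\varrho_k^{1/2}B\varrho_k^{1/2}\bigr)\varrho_m^{-1/2}=(\rho_{[k,m)}\otimes\mathrm{id})(E^*BE)
\]
are uniformly bounded, compose as a cocycle, and satisfy $\rho_m\circ\cT_{k,m}=\rho_k$. For $[B]_k=\norm B+\sup_j2^j\dist(B,\A_{[k,k+j]})$ we have
\begin{equation}\label{eq:LY}
[\cT_{k,m}B]_m\le C\norm B+C2^{-(m-k)}[B]_k .
\end{equation}

Let $\mathcal K_k=\{B\ge0:\rho_k(B)=1,\ [B]_k\le M\}$. If $B\in\mathcal K_k$ and $m-k\ge N$, then up to errors $CM2^{-N/2}$ the operators $B$ and $E$ have disjoint supports. So $\cT_{k,m}B$ lies between two fixed multiples of one scalar, up to the same error. For $N=N(M)$ large, the normalization gives $c_0\le\cT_{k,m}B\le C_0$, with $c_0\le\frac12$ and $C_0$ independent of $M$. Applying \eqref{eq:LY} twice, we get $[\cT_{k,k+2N}B]_{k+2N}\le C_1$, with $C_1$ independent of $M$.

Take $M=2C_1+2$. Then $(\cT_{k,k+2N}B-c_0)/(1-c_0)\in\mathcal K_{k+2N}$, so differences of elements of $\mathcal K_k$ shrink geometrically. It follows that $\norm{\cT_{k,m}B}\le C\e^{-c(m-k)}[B]_k$ whenever $\rho_k(B)=0$.

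Now let $B\in\A_{[1,k]}$ have $\rho(B)=0$, and let $m$ lie halfway between $B$ and $A$. Then $[\cT_{1,k}B]_k\le C\norm B$, and $\rho(BA)=\rho_m\bigl(\cT_{1,m}(B)A\bigr)+O(2^{-d/2}\norm A\norm B)$. This proves the lemma.
\end{proof}

In one dimension the KMS state is unique \cite{Araki75}, so it is the limit of the free Gibbs states. The lemma thus gives DoC for $\beta\le\beta_0$.

For LI, write $H_\Gamma+W=H_0+V$, where $V$ consists of the at most $4R$ terms that cross the boundary of $\Gamma$. The Gibbs state $\rho_0$ of $H_0$ is the product of the free Gibbs state $\rho_\Gamma$ and a state outside $\Gamma$. Quantum belief propagation \cite{Has07,CMTW} states that $\e^{-\beta(H_0+V)}=\eta_1\e^{-\beta H_0}\eta_1^*$, where $\eta_0=1$ and
\[
\partial_s\eta_s=-\frac\beta2\Bigl(\int f_\beta(t)\,\e^{\I t(H_0+sV)}V\e^{-\I t(H_0+sV)}\dd t\Bigr)\eta_s .
\]
Here $f_\beta$ is a probability density with $\int_{\abs t>u}f_\beta\le C\e^{-\pi u/\beta}$. So $\norm{\eta_1^{\pm1}}\le C$, and \eqref{eq:LR} gives $\osc_y(\eta_1)\le C\e^{-c\,d(y,\Gamma^c)}$.

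Let $d=d(X,\Gamma^c)$, which we may assume is large. Up to an error $C\norm A\e^{-cd}$,
\[
\rho^\beta_{\Gamma,W}(A)=\frac{\rho_0(\eta_1^*A\eta_1)}{\rho_0(\eta_1^*\eta_1)}\approx\frac{\rho_\Gamma(BA)}{\rho_\Gamma(B)},
\]
where $B\in\A_\Gamma$ is supported within distance $d/2$ of the two ends of $\Gamma$, and $c\le B\le C$. Fold $\Gamma$ at its midpoint. Then $B$ lies to one side of $A$, and Lemma~\ref{lem:araki} for the folded chain gives $\abs{\rho^\beta_{\Gamma,W}(A)-\rho_\Gamma(A)}\le C\norm A\e^{-cd}$. Since $\omega_\beta$ is a limit of states of the form $\rho^\beta_{\Gamma,W}$, it obeys the same bound, and LI follows.\qed

\end{document}
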